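\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Liouville property and Harnack inequality for a quasilinear elliptic equation with an arbitrary source coefficient in front of the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-\Delta_m u=f(u)|\nabla u|^q$, where $m>1$ and $f\geq0$. For $q\geq m$ we prove that every positive solution in $\R^N$ is constant, assuming only that $f$ is locally integrable on $(0,\infty)$. For $1<m<N$ this statement is false for every $q\in(0,m)$. The theorem follows from a local estimate, which also gives a Harnack inequality with a constant independent of $f$ and $q$, and the existence of a limit at infinity in exterior domains. For $m-1<q<m$ we obtain the Liouville property under a mild one-sided condition on $f$, satisfied by all powers and by iterated exponentials. The proof is an integral Bernstein argument which never differentiates $f$. It is applied to a function defined implicitly by a first order differential equation.
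\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the positive solutions of
\begin{equation}\label{eq}
-\Delta_m u:=-\dv\left(|\nabla u|^{m-2}\nabla u\right)=f(u)|\nabla u|^q
\end{equation}
in a domain $\Omega\subseteq\R^N$, where $N\geq2$, $m>1$, $q>0$, and
\begin{equation}\label{hf}
f:(0,\infty)\to[0,\infty)\ \text{ is a locally integrable Borel function.}
\end{equation}
We say that the Liouville property holds if the only positive solutions in $\R^N$ are the constants.

Most of the literature concerns $f(u)=u^p$. Without the gradient factor this is the Lane--Emden equation, for which the dividing line is the Sobolev exponent, by Gidas and Spruck \cite{GS} for $m=2$ and Serrin and Zou \cite{SZ} for general $m$. For $p=0$ it is a Hamilton--Jacobi equation, and entire solutions are constant when $q>m-1$, see \cite{Li,BGV14}. The product of the two terms was studied in \cite{BGV19} for $m=2$ and $q\leq2$. Filippucci, Pucci and Souplet \cite{FPS} treated the bounded solutions for $m=2<q$, and Bidaut-V\'eron removed the boundedness assumption.
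\medskip

\noindent{\bf Theorem} \cite[Theorem 1.1]{BV}. {\it If $1<m<N$, $q\geq m$ and $f(u)=u^p$ with $p\geq0$, then the positive $C^1$ solutions of (\ref{eq}) in $\R^N$ are constant.}
\medskip

The case of powers has since been settled. After partial results, among them \cite{CHZ,Lu}, Wu, Yan and Zhu \cite{WYZ} proved the Liouville property for $m-1\leq q<m$ and all real $p$, and for $0<q<m-1$ below the second critical curve. For $q>m$, Lu and Zhu obtained it for a class of nonlinearities containing all real powers. For $f(u)=e^u$ their result requires $u$ to be bounded, and they asked whether this is necessary (we rely on the accounts of their work in \cite{WYZ,SWZ}). Sun, Wang and Zhang \cite{SWZ} answered this question. They proved the Liouville property for $f(u)=\lambda e^u$, $\lambda>0$, and all $q>0$, on complete manifolds with nonnegative Ricci curvature.

These results on unbounded solutions depend on the form of $f$, except when $q=m$, where a change of unknown makes the solution $m$-harmonic. We show that for $q\geq m$ the form of $f$ plays no role.

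Throughout, a \emph{solution} is a positive function $u\in C^1(\Omega)$ which belongs to $W^{2,2}_{loc}(G)$, where
\[
G=\{x\in\Omega:\nabla u(x)\neq0\},
\]
and satisfies (\ref{eq}) almost everywhere in $G$. This includes the classical solutions. If $f$ is locally bounded, for instance continuous, it also includes all positive $C^1$ weak solutions. Indeed the operator is uniformly elliptic near each point of $G$, and the usual difference quotient argument applies. Our main result is the following.

\begin{theorem}\label{main}
(i) Let $m>1$ and $q\geq m$. For every $f$ satisfying (\ref{hf}), all the positive solutions of (\ref{eq}) in $\R^N$ are constant.

(ii) Let $1<m<N$ and $0<q<m$. There is a function $f$ satisfying (\ref{hf}), smooth except at one point, for which (\ref{eq}) has a nonconstant, bounded, positive solution $u\in C^\infty(\R^N)$.
\end{theorem}

Thus, for $1<m<N$, the range $q\geq m$ of \cite{BV} is exactly the range in which the Liouville property holds for every $f$ satisfying (\ref{hf}). The sign condition cannot simply be dropped: $u=e^{x_1}$ solves (\ref{eq}) with $f(t)=-(m-1)t^{m-1-q}$. Part (i) comes from a local estimate in which neither $f$ nor $q$ appears.

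\begin{theorem}\label{local}
Let $q\geq m>1$ and assume (\ref{hf}). There exist $s_0>N$ and $C>0$, \textbf{depending only on $N$ and $m$}, such that every positive solution in $\Omega$ satisfies
\begin{equation}\label{Ls}
\left\|\eta\,\nabla\ln u\right\|_{L^s(\Omega)}\leq Cs\left\|\nabla\eta\right\|_{L^s(\Omega)}
\end{equation}
for all $s\geq s_0$ and all Lipschitz functions $\eta\geq0$ with compact support in $\Omega$. Moreover, if $B_{2R}(x_0)\subset\Omega$,
\begin{equation}\label{har}
\sup_{B_R(x_0)}u\leq C\inf_{B_R(x_0)}u.
\end{equation}
\end{theorem}

In an exterior domain, the solutions for $f(u)=u^p$ and $q>m$ were shown in \cite{BV} to be bounded. The existence of a limit at infinity was left open there when the minimum of $u$ on spheres is nondecreasing, see \cite[Remark 4.2(ii)]{BV}. It follows from (\ref{har}) in all cases.

\begin{theorem}\label{exte}
Let $1<m<N$, $q\geq m$, and let $f\geq0$ be continuous on $(0,\infty)$. Every positive $C^1$ weak solution of (\ref{eq}) in $\R^N\setminus\overline B_{r_0}$ has a finite limit as $|x|\to\infty$.
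\end{theorem}

Below $q=m$ some assumption beyond (\ref{hf}) is needed, by Theorem \ref{main}(ii). In the range $m-1<q<m$ it is enough to prevent $f$ from increasing too abruptly. Here and below we set
\[
\beta=q+1-m.
\]

\begin{theorem}\label{sub}
Let $m>1$ and $m-1<q<m$, and let $f\geq0$ be continuous on $(0,\infty)$. Assume that there are constants $A,D\geq1$, an exponent $0\leq\varepsilon<\frac{\beta}{1-\beta+\beta^2}$ and a function $k\in C^1(0,\infty)$, $k\geq1$, such that
\begin{equation}\label{H}
D^{-1}k(t)\leq1+t^\beta f(t)\leq Dk(t),\qquad tk'(t)\leq Ak(t)^{1+\varepsilon},\qquad t>0.
\end{equation}
Then all the positive solutions of (\ref{eq}) in $\R^N$ are constant.
\end{theorem}

Condition (\ref{H}) holds, with $k=1+t^\beta f$, for $f(t)=t^p$ ($p\in\R$), $\exp(t^\alpha)$ ($\alpha>0$) and $\exp(e^t)$. It is preserved if $f$ is modified on a compact subset of $(0,\infty)$, or multiplied by a continuous function lying between two positive constants. It also holds, with $k=1$, whenever $t^\beta f$ is bounded. Hence, by truncating $f$, \emph{bounded} positive solutions in $\R^N$ are constant for every nonnegative $f\in C([0,\infty))$ and every $q>m-1$.

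Finally, the proofs use very little of the Euclidean structure.

\begin{theorem}\label{mani}
Theorems \ref{main}(i) and \ref{sub} remain true when $\R^N$ is replaced by a complete connected Riemannian manifold of dimension $N\geq2$ with nonnegative Ricci curvature.
\end{theorem}

These statements contain the Liouville theorems of \cite{BV,WYZ,SWZ} in the range $q>m-1$. We do not reach $q\leq m-1$, where we add nothing to the positive results of \cite{WYZ,SWZ}. We also do not know whether (\ref{H}) can be removed from Theorem \ref{sub}, since for $m-1<q<m$ the function $f$ of Theorem \ref{main}(ii) is unbounded near one point.

Section \ref{ideas} explains the method and contains two lemmas. Theorems \ref{main}(i), \ref{local} and \ref{exte} are proved in Section \ref{proofs}. The radial counterexample is given in Section \ref{radi}, the range $m-1<q<m$ is treated in Section \ref{below}, and manifolds in Section \ref{riem}.

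\section{Main arguments of the proofs}\label{ideas}

\subsection{The idea when $m=2$}

The Bernstein method differentiates the equation, and so produces a term in $f'(u)$. To avoid it, put
\begin{equation}\label{not}
w=|\nabla u|,\qquad \nu=\frac{\nabla u}{w},\qquad H=\dv\nu\qquad\text{in }G,
\end{equation}
so that $H$ is the mean curvature of the level sets. For $m=2$ the equation reads
\[
\frac{\partial_\nu w}{w}+f(u)w^\beta=-H.
\]
If $w$ were a function $P(u)$ and $H$ a constant $-\lambda$, we would have $P'+fP^\beta=\lambda$. We take the solutions $P(t,\lambda)$ of this differential equation which vanish at $t=0$, and we \emph{define} a function $L(x)$ by
\[
|\nabla u|=P(u,L).
\]
The equation then becomes $H=-L-(P_\lambda/P)\,\partial_\nu L$. We insert this into a divergence identity satisfied by every unit normal field. The function $f$ enters the resulting inequality only through the ratio $\lambda P_\lambda/P$, and this ratio is at most $1$ when $q\geq m$, whatever $f\geq0$ may be.

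Several ingredients are classical. For $f=0$ one has $L=|\nabla\ln u|$, the quantity estimated by Cheng and Yau \cite{CY}, and our computation is then a variant of the integral estimate of Wang and Zhang \cite{WZ} for $m$-harmonic functions. The function $Q$ in Lemma \ref{stru} is the first integral of the one-dimensional equation, in the spirit of Modica \cite{Mo}. Auxiliary functions of $u$ and $|\nabla u|$, adapted to a power or to the exponential, are central in \cite{Lu,WYZ,SWZ}, and \cite{SWZ} combines one with a divergence inequality. What is specific here is the implicit definition of $L$.

\subsection{Some tools}

We consider a function $g\geq0$ and an exponent $\beta$ such that
\begin{equation}\label{hg}
\begin{array}{ll}
\text{either}&\beta\geq1\ \text{ and }\ g\in L^1(0,T)\ \text{ for all }T>0,\\[1mm]
\text{or}&0<\beta<1\ \text{ and }\ g\in C([0,\infty)).
\end{array}
\end{equation}

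\begin{lemma}\label{ode}
Assume (\ref{hg}). For each $\lambda>0$ the problem
\begin{equation}\label{P}
P_t+g(t)P^\beta=\lambda,\qquad P(0,\lambda)=0,
\end{equation}
has a unique nonnegative, locally absolutely continuous solution $P(\cdot,\lambda)$ on $[0,\infty)$. It has the following properties.

(i) $0<P(t,\lambda)\leq\lambda t$ for $t>0$.

(ii) $P$ and $P_\lambda$ are continuous on $(0,\infty)^2$, and
\begin{equation}\label{Pl}
P_\lambda(t,\lambda)=\int_0^t\exp\left(-\beta\int_s^tgP^{\beta-1}\right)ds\in(0,t].
\end{equation}

(iii) For each $t>0$, $P(t,\cdot)$ is an increasing bijection of $(0,\infty)$ onto itself.

(iv) If $\beta\geq1$, the function $\kappa(t,\lambda):=\lambda P_\lambda/P$ satisfies $\kappa\leq1$.
\end{lemma}

\begin{proof}
The equation $P_t=\lambda-gP_+^\beta$, $P(0)=0$, has a local solution by Carath\'eodory's theorem. It is unique because the right-hand side is nonincreasing in $P$. Since $P_t\leq\lambda$, with equality where $P\leq0$, we have $0\leq P\leq\lambda t$, and the solution is global. If $\beta\geq1$, we view (\ref{P}) as a linear equation with the locally integrable coefficient $gP^{\beta-1}$ and get
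\begin{equation}\label{Pint}
P(t,\lambda)=\lambda\int_0^t\exp\left(-\int_s^tgP^{\beta-1}\right)ds>0.
\end{equation}
If $\beta<1$, then $P$ is $C^1$ in $t$. At a zero $t>0$ we would have $P_t=\lambda>0$, which contradicts $P\geq0$. This proves (i).

Let $\lambda'\neq\lambda$ and $\tilde P=P(\cdot,\lambda')$. The quotient $d=(\tilde P-P)/(\lambda'-\lambda)$ satisfies $d(0)=0$ and
\[
d_t+cd=1,\qquad c=\beta g\int_0^1\big(\tau\tilde P+(1-\tau)P\big)^{\beta-1}d\tau\geq0,
\]
with $c\in L^1_{loc}(0,\infty)$. Hence $d(t)=\int_0^t\exp(-\int_s^tc)\,ds\in(0,t]$. This gives the continuity of $P$. Formula (\ref{Pl}) and the continuity of $P_\lambda$ follow by dominated convergence. Comparing (\ref{Pl}) with (\ref{Pint}) gives (iv).

For (iii) it remains to show that $P(t,\cdot)$ is unbounded. Suppose that $P(t,\lambda)\leq M$ for all $\lambda$, and choose $\delta\in(0,t)$ with $(M+1)^\beta\int_{t-\delta}^tg<1$. From
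\[
P(s,\lambda)=P(t,\lambda)-\lambda(t-s)+\int_s^tgP^\beta
\]
we see, going backwards from $t$, that $P$ cannot reach $M+1$ on $[t-\delta,t]$. Then $P(t-\delta,\lambda)\leq M+1-\lambda\delta$, which is negative for large $\lambda$. This is a contradiction.
\end{proof}

The second lemma is a weak form of a well-known identity, and does not use the equation. We write $\Pi=I-\nu\otimes\nu$.

\begin{lemma}\label{geo}
Let $u\in C^1(G)\cap W^{2,2}_{loc}(G)$ with $\nabla u\neq0$ in $G$. With the notation (\ref{not}), set $V=w^{-1}\Pi\nabla w-H\nu$. Then
\begin{equation}\label{geoin}
\int V\cdot\nabla\zeta\leq\frac{N-2}{N-1}\int H^2\zeta
\end{equation}
for every nonnegative $\zeta\in W^{1,2}(G)\cap L^\infty(G)$ with compact support in $G$.
\end{lemma}

\begin{proof}
Every smooth vector field $F$ satisfies
\begin{equation}\label{iden}
\dv\big((DF)F-(\dv F)F\big)=\tr\big((DF)^2\big)-(\dv F)^2.
\end{equation}
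By mollification, (\ref{iden}) holds in the sense of distributions for $F=\nu\in W^{1,2}_{loc}(G)$. We have $D\nu=w^{-1}\Pi D^2u$ and $\nabla w=(D^2u)\nu$, so the field on the left is $V$. The matrix $S=w^{-1}\Pi(D^2u)\Pi$ is symmetric, has rank at most $N-1$, and satisfies $\tr S=H$. Therefore
\[
\tr\big((D\nu)^2\big)=|S|^2\geq\frac{H^2}{N-1}.
\]
This gives (\ref{geoin}) for smooth $\zeta$. Since $V\in L^2_{loc}(G)$ and $H^2\in L^1_{loc}(G)$, the general case follows by mollifying $\zeta$.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{An integral Bernstein estimate}\label{bern}

In this subsection $\mu=m-1$, and $u$ is a positive solution in $\Omega$ of
\begin{equation}\label{eqg}
-\Delta_mu=\mu\,g(u)|\nabla u|^q,
\end{equation}
where $g$ and $\beta=q+1-m$ satisfy (\ref{hg}). Set $P(t,0)=0$. By Lemma \ref{ode}, the relation
\begin{equation}\label{L}
P(u(x),L(x))=|\nabla u(x)|
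\end{equation}
defines a continuous function $L\geq0$ in $\Omega$, which is positive exactly in $G$. By Lemma \ref{ode}(i),
\begin{equation}\label{logL}
|\nabla\ln u|\leq L.
\end{equation}
In $G$ we define the positive continuous function
\[
E=\frac{P_\lambda(u,L)}{P(u,L)}=\frac{\kappa(u,L)}{L}.
\]

\begin{lemma}\label{stru}
We have $L\in W^{1,2}_{loc}(G)$. If $Y=E\nabla L$, $Y_\nu=Y\cdot\nu$ and $Y_T=\Pi Y$, then almost everywhere in $G$
\begin{equation}\label{HV}
H=-\mu(L+Y_\nu),\qquad V=Y_T+\mu(L+Y_\nu)\nu.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta_mu=\dv(w^{m-1}\nu)$, equation (\ref{eqg}) reads
\begin{equation}\label{eqH}
H=-\mu\left(\frac{\partial_\nu w}{w}+g(u)w^\beta\right).
\end{equation}
In particular $g(u)\in L^2_{loc}(G)$. Let $\Theta(r)=\int_1^rs^{-\beta}ds$, $\Gamma(t)=\int_0^tg$, and
\[
Q=\Theta(w)+\Gamma(u).
\]
Near each point of $G$, $u$ is one coordinate of a $C^1$ chart, so that $\Gamma(u)$ has the weak gradient $g(u)\nabla u$. Hence $Q\in C(G)\cap W^{1,2}_{loc}(G)$.

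Next let $\hat Q(t,\lambda)=\Theta(P(t,\lambda))+\Gamma(t)$. By (\ref{P}),
\[
\hat Q_t=\lambda P^{-\beta},\qquad\hat Q_\lambda=P^{-\beta}P_\lambda>0.
\]
Both derivatives are continuous, so $(t,\lambda)\mapsto(t,\hat Q)$ is a $C^1$ diffeomorphism of $(0,\infty)^2$ onto an open set. As $Q=\hat Q(u,L)$, the function $L$ is a $C^1$ function of $(u,Q)$. Thus $L\in W^{1,2}_{loc}(G)$, and the chain rule gives
\[
w^{-\beta}\nabla w+g(u)\nabla u=\nabla Q=w^{-\beta}\big(L\nabla u+P_\lambda\nabla L\big).
\]
Multiplying by $w^{\beta-1}$, we obtain
\[
\frac{\nabla w}{w}+g(u)w^\beta\nu=L\nu+Y.
\]
The normal component of this relation, together with (\ref{eqH}), gives $H$. The tangential component gives $w^{-1}\Pi\nabla w=Y_T$, and hence $V$.
\end{proof}

The next lemma is the main step. We fix
\[
a_0=2N+\frac{(4N+2)\mu^2}{\min(1,\mu)}.
\]

\begin{lemma}\label{key}
Let $\psi\in C^1([0,\infty))$ be nonnegative, vanish near $0$, and satisfy
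\begin{equation}\label{hpsi}
\lambda\psi'(\lambda)\geq a_0\max\{1,\kappa(t,\lambda)\}\,\psi(\lambda)\qquad\text{for all }t,\lambda>0.
\end{equation}
There is a constant $C_0=C_0(N,m)$ such that, for every Lipschitz function $\varphi\geq0$ with compact support in $\Omega$,
\begin{equation}\label{cacc}
\int\psi(L)L^2\varphi^2\leq C_0^2\int\psi(L)|\nabla\varphi|^2.
\end{equation}
\end{lemma}

\begin{proof}
We write $\psi,\psi'$ for $\psi(L),\psi'(L)$, and $\tau=\frac{N-2}{N-1}$. Since $L$ is continuous and vanishes outside $G$, the function $\zeta=\psi\varphi^2$ has compact support in $G$. So all the integrals below are finite, and Lemmas \ref{geo} and \ref{stru} give
\begin{equation}\label{e1}
\int\varphi^2\psi'\,V\cdot\nabla L+2\int\varphi\psi\,V\cdot\nabla\varphi\leq\tau\mu^2\int\varphi^2\psi\,(L+Y_\nu)^2.
\end{equation}
By (\ref{hpsi}) we have $\psi'\geq a_0E\psi$. Therefore, by (\ref{HV}),
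\begin{equation}\label{e2}
\begin{split}
\psi'\,V\cdot\nabla L&=\frac{\psi'}{E}\left(|Y_T|^2+\mu Y_\nu^2\right)+\mu L\psi'\,\partial_\nu L\\
&\geq a_0\min(1,\mu)\,\psi\,|Y|^2+\mu\,\partial_\nu\big(\chi(L)\big),
\end{split}
\end{equation}
where
\[
\chi(\lambda)=\int_0^\lambda s\psi'(s)\,ds=\lambda\psi(\lambda)-\int_0^\lambda\psi(s)\,ds.
\]
From (\ref{hpsi}) we also get $\int_0^\lambda\psi\leq\chi(\lambda)/a_0$. Thus
\[
\chi(L)=\vartheta L\psi\qquad\text{with}\quad\frac{a_0}{a_0+1}\leq\vartheta\leq1.
\]
We integrate the last term of (\ref{e2}) by parts, using $\dv\nu=-\mu(L+Y_\nu)$:
\begin{equation}\label{e3}
\int\varphi^2\,\partial_\nu\big(\chi(L)\big)=\mu\int\varphi^2\psi\,\vartheta L(L+Y_\nu)-2\int\varphi\psi\,\vartheta L\,\nu\cdot\nabla\varphi.
\end{equation}
Combining (\ref{e1}), (\ref{e2}) and (\ref{e3}), we find
\begin{equation}\label{e4}
\int\varphi^2\psi\,\mathcal B\leq-2\int\varphi\psi\,(V-\mu\vartheta L\nu)\cdot\nabla\varphi,
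\end{equation}
with
\[
\mathcal B=a_0\min(1,\mu)|Y|^2+\mu^2\left((\vartheta-\tau)L^2+(\vartheta-2\tau)LY_\nu-\tau Y_\nu^2\right).
\]
Since $a_0\geq2N$, we have $\vartheta-\tau\geq\frac1{N-1}-\frac1{a_0+1}\geq\frac1{2N}$. Moreover $|\vartheta-2\tau|\leq2$ and $2L|Y|\leq\frac1{4N}L^2+4N|Y|^2$. By the choice of $a_0$,
\[
\mathcal B\geq\frac{\mu^2}{4N}L^2+\left(a_0\min(1,\mu)-(4N+1)\mu^2\right)|Y|^2\geq\frac{\mu^2}{4N}\left(L^2+|Y|^2\right).
\]
On the other hand $|V-\mu\vartheta L\nu|\leq\max(1,\mu)(L+|Y|)$. Applying the Cauchy--Schwarz inequality to the right-hand side of (\ref{e4}), we obtain (\ref{cacc}).
\end{proof}

\subsection{The Liouville property and the Harnack inequality for $q\geq m$}

\begin{proof}[Proof of Theorem \ref{local}]
Choose a domain $\Omega'\Subset\Omega$ containing the support of $\eta$, and a number $0<t_0<\inf_{\Omega'}u$. The function $u-t_0$ is a positive solution of (\ref{eqg}) in $\Omega'$ with
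\begin{equation}\label{shift}
g(t)=\frac{f(t_0+t)}{m-1}.
\end{equation}
Since $\beta\geq1$, condition (\ref{hg}) holds. Let $L$ be the function associated with $u-t_0$ by (\ref{L}). By (\ref{logL}),
\begin{equation}\label{logL2}
|\nabla\ln u|\leq|\nabla\ln(u-t_0)|\leq L.
\end{equation}
Let $s\geq s_0:=a_0+2$ and $\lambda_0>0$. By Lemma \ref{ode}(iv), the function $\psi(\lambda)=(\lambda-\lambda_0)_+^{s-2}$ satisfies (\ref{hpsi}). We apply (\ref{cacc}) with $\varphi=\eta^{s/2}$ and let $\lambda_0\to0$. With H\"older's inequality this gives
\[
\int(L\eta)^s\leq\left(\frac{C_0s}2\right)^2\int(L\eta)^{s-2}|\nabla\eta|^2\leq\left(\frac{C_0s}2\right)^2\|L\eta\|_{L^s}^{s-2}\,\|\nabla\eta\|_{L^s}^2.
\]
As $L\eta$ is bounded, we may divide, and (\ref{Ls}) follows from (\ref{logL2}).

Now take $\eta=1$ in $B_R(x_0)$, $\eta=0$ outside $B_{3R/2}(x_0)$, and $|\nabla\eta|\leq2/R$. Then
\begin{equation}\label{ball}
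\|\nabla\ln u\|_{L^{s_0}(B_R(x_0))}\leq C(N,m)\,R^{\frac N{s_0}-1}.
\end{equation}
Since $s_0>N$, Morrey's inequality bounds the oscillation of $\ln u$ in $B_R(x_0)$ by a constant depending only on $N$ and $m$. This is (\ref{har}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $R\to\infty$ in (\ref{ball}). As $s_0>N$, we get $\nabla u\equiv0$.
\end{proof}

\subsection{Behaviour near infinity}

\begin{proof}[Proof of Theorem \ref{exte}]
The function $u$ is $m$-superharmonic. We first check, as in \cite[Lemma 3.4]{BV}, that $\underline u(r)=\min_{|x|=r}u$ has a finite limit. Fix $r_1>r_0$ and let $R>2r_1$. In the annulus $r_1<|x|<R$ we compare $u$ with the $m$-harmonic function
\[
\underline u(R)\left(1-(|x|/r_1)^{\frac{m-N}{m-1}}\right).
\]
This gives $\underline u(2r_1)\geq(1-2^{\frac{m-N}{m-1}})\underline u(R)$, so $\underline u$ is bounded near infinity. The minimum principle gives $\underline u(r)\geq\min(\underline u(r'),\underline u(r''))$ for $r'<r<r''$. Hence the lower limit of $\underline u$ at infinity equals its upper limit. Call it $l$.

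Let $\delta>0$ and $c=\max(l-\delta,0)$. For large $|x|$, the function $u-c$ is a positive solution of (\ref{eq}) with $f(c+\cdot)$ in place of $f$. We apply (\ref{har}) along a chain of balls of radius $r/4$ covering the sphere $|x|=r$. For large $r$ we obtain
\[
\max_{|x|=r}u-c\leq C(N,m)\big(\underline u(r)-c\big).
\]
Thus $\limsup_{|x|\to\infty}u\leq l+C(N,m)\delta$. Since $\delta$ is arbitrary, $u$ tends to $l$.
\end{proof}

\section{A radial counterexample for $q<m$}\label{radi}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\alpha$ be an even integer with $(\alpha-1)(m-1)>1$, and define
\[
u(x)=(1+r^\alpha)^{-\gamma},\qquad r=|x|,\qquad\gamma=\frac{N-m}{\alpha(m-1)}.
\]
Then $u\in C^\infty(\R^N)$, and $u$ decreases strictly from $1$ to $0$ as a function of $r$. Since $N-1+(\alpha-1)(m-1)=\alpha(\gamma+1)(m-1)$, we have
\[
r^{N-1}|u'|^{m-1}=(\alpha\gamma)^{m-1}\left(\frac{r^\alpha}{1+r^\alpha}\right)^{(\gamma+1)(m-1)}.
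\]
The right-hand side has a positive derivative. Hence $-\Delta_mu>0$ for $r>0$, and
\[
-\Delta_mu\sim c_1r^{(\alpha-1)(m-1)-1}\qquad\text{as }r\to0,
\]
where the $c_i$ denote positive constants. The field $|\nabla u|^{m-2}\nabla u$ is $C^1$ in $\R^N$, and its divergence vanishes at $0$. Define $f$ by
\[
f(u(r))=\frac{-\Delta_mu(r)}{|u'(r)|^q}\quad\text{for }r>0,\qquad f=0\quad\text{on }[1,\infty).
\]
Then $f\geq0$ is smooth on $(0,\infty)\setminus\{1\}$, and (\ref{eq}) holds at every point of $\R^N$, as well as in the weak sense. As $r\to0$ we have $|u'|\sim\alpha\gamma r^{\alpha-1}$ and $1-u\sim\gamma r^\alpha$. Therefore
\begin{equation}\label{fsing}
f(t)\sim c_2(1-t)^{-\beta-\frac{1-\beta}\alpha}\qquad\text{as }t\uparrow1.
\end{equation}
Since $q<m$ we have $\beta<1$, hence $\beta+\frac{1-\beta}\alpha<1$, and $f$ is locally integrable.
\end{proof}

\begin{remark}\rm
If $m-1<q<m$ and $1\leq\rho<1/\beta$, then (\ref{fsing}) shows that $f\in L^\rho_{loc}(0,\infty)$ for large $\alpha$. If $q<m-1$, then $f$ is continuous for large $\alpha$.
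\end{remark}

\section{The case $m-1<q<m$}\label{below}

Here $0<\beta<1$, and Lemma \ref{ode}(iv) no longer applies. We show that under (\ref{H}) the ratio $\kappa$ grows less than linearly in $\lambda$, and that this is enough. Since $k\geq1$, we may increase $\varepsilon$ and assume that $\varepsilon>0$. Note that $\varepsilon<1$.

\begin{lemma}\label{kap}
Under the assumptions of Theorem \ref{sub}, let $t_0>0$ and let $g$ be given by (\ref{shift}). There exist $\theta\in(0,1)$ and $b,C>0$, independent of $t_0$, such that
\[
\kappa(t,\lambda)\leq C\left(\lambda^{-b}+\lambda^\theta\right)\qquad\text{for all }t,\lambda>0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The shifted function satisfies (\ref{H}).} Put $\rho=(t/(t+t_0))^\beta$ and $k_0(t)=1+\rho\,k(t+t_0)$. We have
\[
1+t^\beta f(t+t_0)=1-\rho+\rho\left(1+(t+t_0)^\beta f(t+t_0)\right),
\]
and this lies between $k_0/(2D)$ and $Dk_0$. Since $\rho\leq1$ and $\varepsilon<1<1/\beta$,
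\[
tk_0'\leq\beta k_0+A\rho^{1+\frac1\beta}k(t+t_0)^{1+\varepsilon}\leq(A+1)k_0^{1+\varepsilon}.
\]
We now write $k$ for $k_0$ and enlarge $A$ and $D$, independently of $t_0$, so that
\begin{equation}\label{Hg}
D^{-1}k\leq1+t^\beta g\leq Dk,\qquad tk'\leq Ak^{1+\varepsilon},\qquad k(0+)=1.
\end{equation}

\emph{Step 2. A differential system.} Fix $\lambda>0$ and consider the following functions of $t$:
\[
z=\frac P{\lambda t}\in(0,1],\qquad y=k\lambda^{\beta-1},\qquad Z=yz^\beta,\qquad X=\frac{gP^\beta}\lambda=t^\beta g\,\lambda^{\beta-1}z^\beta.
\]
By (\ref{Hg}),
\begin{equation}\label{XZ}
X\leq DZ,\qquad\text{and}\qquad X\geq\frac Z{2D}\quad\text{whenever }k\geq2D.
\end{equation}
Let $\mathcal D=\frac P\lambda\frac d{dt}=zt\frac d{dt}$. From (\ref{P}) and (\ref{Pl}) we have $\mathcal D\ln P=1-X$ and $\mathcal D\ln P_\lambda=\frac1\kappa-\beta X$. Hence
\begin{equation}\label{sys}
\left\{
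\begin{array}{l}
\mathcal D\ln z=1-X-z,\\[1mm]
\mathcal D\ln\kappa=\dfrac1\kappa-1+(1-\beta)X,\\[2mm]
\mathcal D\ln Z\leq Ak^\varepsilon z+\beta(1-X).
\end{array}
\right.
\end{equation}
As $t\to0$ we have $z\to1$ and $Z\to\lambda^{\beta-1}$. Also $\limsup_{t\to0}\kappa\leq1$, because $\kappa z=P_\lambda/t\leq1$. By (\ref{sys}),
\[
\mathcal D\ln(\kappa z^{1-\beta})=\frac1\kappa-\beta-(1-\beta)z,
\]
which is negative whenever $\kappa z^{1-\beta}>1/\beta$. Therefore
\begin{equation}\label{kz}
\kappa z^{1-\beta}\leq\frac1\beta\qquad\text{for all }t>0.
\end{equation}

\emph{Step 3. A bound for $Z$.} The assumption on $\varepsilon$ is equivalent to $(1-\beta)^2\varepsilon<\beta(1-\varepsilon)$. So we can fix $\delta\in(0,\beta^2)$ such that
\[
\sigma:=\frac{1-\beta}{\beta-\delta}\qquad\text{satisfies}\qquad\theta:=\frac{\sigma(1-\beta)\varepsilon}{1-\varepsilon}<1.
\]
Note that $\sigma>\frac{1-\beta}\beta$ and $\sigma\beta<1$. Let
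\[
y_0=C_1\left(1+\lambda^{\beta-1}+\lambda^{\frac{(1-\beta)\varepsilon}{1-\varepsilon}}\right),\qquad C_1=\max\left\{\frac{2D\beta}{\beta-\delta},\left(\frac{2AD}\delta\right)^{\frac1{1-\varepsilon}}\right\}.
\]
If $y\geq y_0$, then $k=y\lambda^{1-\beta}$ satisfies $k\geq2D$ and $Ak^\varepsilon\leq\delta y/(2D)$. Since $z\leq z^\beta$, (\ref{XZ}) then gives $Ak^\varepsilon z\leq\delta Z/(2D)\leq\delta X$. Thus
\begin{equation}\label{DZ}
\mathcal D\ln Z\leq\beta-(\beta-\delta)X\qquad\text{whenever }y\geq y_0.
\end{equation}
If $Z>y_0$, then $y>y_0$ and $X>C_1/(2D)\geq\beta/(\beta-\delta)$, so $\mathcal D\ln Z<0$. As $Z(0+)<y_0$, we conclude that $Z\leq y_0$ for all $t$.

\emph{Step 4. A bound for $\kappa$.} Set
\[
\Phi=\kappa\max\{1,DZ\}^\sigma,\qquad M=\frac{(Dy_0)^\sigma}{\min\{\beta,1-\sigma\beta\}}.
\]
Then $\Phi<M$ near $t=0$. Consider a point where $\Phi>M$. Since $Z\leq y_0$, at this point $1/\kappa<\min\{\beta,1-\sigma\beta\}$.

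If $DZ\leq1$, then $X\leq1$ by (\ref{XZ}), and $\mathcal D\ln\kappa\leq\frac1\kappa-\beta<0$.

If $DZ\geq1$, we use (\ref{kz}) and $z^{\beta-1}=(y/Z)^{\frac{1-\beta}\beta}\leq(y/Z)^\sigma$ to get $\Phi\leq(Dy)^\sigma/\beta$. Hence $y>y_0$. By (\ref{sys}), (\ref{DZ}) and the definition of $\sigma$,
\[
\mathcal D\ln(\kappa Z^\sigma)\leq\frac1\kappa-1+(1-\beta)X+\sigma\beta-\sigma(\beta-\delta)X=\frac1\kappa-(1-\sigma\beta)<0.
\]

So $\Phi$, which is the maximum of two $C^1$ functions, is decreasing wherever it exceeds $M$. It follows that $\kappa\leq\Phi\leq M$ for all $t$. This proves the lemma with $b=\sigma(1-\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Fix $\lambda_0>0$. The constants below may depend on $\lambda_0$, but not on $t_0$ or $R$. By Lemma \ref{kap} there is $C_2$ such that $\max\{1,\kappa(t,\lambda)\}\leq C_2\lambda^\theta$ for $\lambda\geq\lambda_0$. Hence the nondecreasing function
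\[
\psi(\lambda)=(\lambda-\lambda_0)_+^2\exp\left(\frac{a_0C_2}\theta\lambda^\theta\right)
\]
satisfies (\ref{hpsi}) for every $t_0$. Given $R\geq1$, choose $0<t_0<\inf_{B_{2R}}u$, and let $L$ be associated with $u-t_0$ in $B_{2R}$. Then (\ref{logL2}) holds.

Fix $\gamma>0$ so large that $(1+\frac1\gamma)\theta<1$. In $B_R$ put
\[
\omega=\left(1-\frac{|x|}R\right)^{-\gamma},\qquad\varphi=e^{-\omega},\qquad\xi=|\nabla\omega|=\frac\gamma R\,\omega^{1+\frac1\gamma},
\]
and extend $\varphi$ by $0$. We apply (\ref{cacc}), with $|\nabla\varphi|=\xi\varphi$. The part of the right-hand side where $L\geq2C_0\xi$ is at most one quarter of the left-hand side. On the remaining part $\psi(L)\leq\psi(2C_0\xi)$. Therefore
\begin{equation}\label{ko}
\frac34\int_{B_R}\psi(L)L^2\varphi^2\leq C_0^2\int_{B_R}\psi(2C_0\xi)\,\xi^2e^{-2\omega}.
\end{equation}
Since $\xi\leq\gamma\omega^{1+\frac1\gamma}$ and $(1+\frac1\gamma)\theta<1$, the integrand on the right is at most $Ce^{-\omega}$. It vanishes unless $2C_0\xi>\lambda_0$, and in that case $\omega\geq cR^{\frac\gamma{\gamma+1}}$ with $c>0$. In $B_{R/2}$ we have $\varphi\geq\exp(-2^\gamma)$. Thus (\ref{ko}) and (\ref{logL2}) give
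\[
\int_{B_{R/2}}\psi(|\nabla\ln u|)\,|\nabla\ln u|^2\leq C\,|B_R|\exp\left(-cR^{\frac\gamma{\gamma+1}}\right).
\]
Letting $R\to\infty$, we find that $|\nabla\ln u|\leq\lambda_0$ in $\R^N$. Since $\lambda_0$ is arbitrary, $u$ is constant.
\end{proof}

\section{The case of a manifold}\label{riem}

\begin{proof}[Proof of Theorem \ref{mani}]
On a Riemannian manifold, the identity (\ref{iden}) becomes
\[
\dv\big(\nabla_FF-(\dv F)F\big)=\tr\big((\nabla F)^2\big)-(\dv F)^2+\mathrm{Ric}(F,F).
\]
The additional term is nonnegative, so Lemma \ref{geo} still holds. The proofs of Lemmas \ref{stru} and \ref{key} and of (\ref{Ls}) are unchanged, and Lemmas \ref{ode} and \ref{kap} do not involve the space. In the cut-off functions we replace $|x|$ by the distance to a fixed point, which is $1$-Lipschitz. Closed balls are compact by completeness, and $|B_R|\leq C(N)R^N$ by Bishop's volume comparison theorem. These are the only properties of balls used in (\ref{ball}) and in the proof of Theorem \ref{sub}, so both conclusions follow.
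\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M.-F. Bidaut-V\'eron, Liouville results and asymptotics of solutions of a quasilinear elliptic equation with supercritical source gradient term, \emph{Adv. Nonlinear Stud.} 21 (2021), 57--76; arXiv:2008.10220.

\bibitem{BGV14} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, Local and global properties of solutions of quasilinear Hamilton--Jacobi equations, \emph{J. Funct. Anal.} 267 (2014), 3294--3331.

\bibitem{BGV19} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, Estimates of solutions of elliptic equations with a source reaction term involving the product of the function and its gradient, \emph{Duke Math. J.} 168 (2019), 1487--1537.

\bibitem{CHZ} C. Chang, B. Hu and Z. Zhang, Liouville-type theorems and existence of solutions for quasilinear elliptic equations with nonlinear gradient terms, arXiv:2008.07211.

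\bibitem{CY} S. Y. Cheng and S. T. Yau, Differential equations on Riemannian manifolds and their geometric applications, \emph{Comm. Pure Appl. Math.} 28 (1975), 333--354.

\bibitem{FPS} R. Filippucci, P. Pucci and Ph. Souplet, A Liouville-type theorem for an elliptic equation with superquadratic growth in the gradient, \emph{Adv. Nonlinear Stud.} 20 (2020), 245--251.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 34 (1981), 525--598.

\bibitem{Li} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, \emph{J. Analyse Math.} 45 (1985), 234--254.

\bibitem{Lu} Z. Lu, Global and local properties of solutions of elliptic equations with a nonlinear term involving the product of the function and its gradient, arXiv:2602.19999.

\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

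\bibitem{SZ} J. Serrin and H. Zou, Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities, \emph{Acta Math.} 189 (2002), 79--142.

\bibitem{SWZ} Y. Sun, Z. Wang and M. Zhang, Liouville theorems for $-\Delta_{m,g}u=\lambda e^u|\nabla u|^q$ in the full range of gradient exponents, arXiv:2610.23029.

\bibitem{WZ} X. Wang and L. Zhang, Local gradient estimate for $p$-harmonic functions on Riemannian manifolds, \emph{Comm. Anal. Geom.} 19 (2011), 759--771.

\bibitem{WYZ} T. Wu, J. Yan and H. Zhu, The $m$-Laplace equation with a gradient term I: Liouville theorem in the second subcritical case, arXiv:2609.30006.

\end{thebibliography}

\end{document}
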